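\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathcal N}
\newcommand{\RUC}{\operatorname{RUC}}
\newcommand{\UC}{\operatorname{UC}}
\newcommand{\WAP}{\operatorname{WAP}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title[Weak almost periodicity and Roelcke precompactness]
{Weak almost periodicity and Roelcke precompactness in topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05; Secondary 43A60, 54E15, 03C45}
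\keywords{Weakly almost periodic function, Roelcke precompact group,
functionally balanced group, uniformly discrete set, stable structure}

\begin{document}

\begin{abstract}
We prove that a Hausdorff topological group is Roelcke precompact whenever all
its bounded functions that are both left and right uniformly continuous are
weakly almost periodic. As an application, the Polish groups with this
property are exactly the automorphism groups of stable $\aleph_0$-categorical
metric structures. We also show that, in contrast with the solution of the
Itzkowitz problem, two different group uniformities on one set can have the
same bounded uniformly continuous functions.
\end{abstract}

\maketitle

\section{Introduction}

Every topological group $G$ carries three classical algebras of bounded
real-valued functions,
\[
 \WAP(G)\subseteq\UC(G)\subseteq\RUC(G).
\]
The largest consists of the right uniformly continuous functions, the middle
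one of the functions which are both left and right uniformly continuous, and
the smallest of the weakly almost periodic functions. A recurring problem is
to decide what an equality between two of these algebras says about the
uniform structures of $G$.

The equality $\UC(G)=\RUC(G)$ defines the \emph{functionally balanced} groups.
The Itzkowitz problem asked whether it forces the left and right uniformities
to coincide, that is, whether it makes $G$ a SIN group; see
\cite{BTproblems}. Peng, Xie and Yang proved this for $\omega$-narrow groups
\cite{PXY1}, and shortly afterwards for all groups \cite{PXY2}.

The equality $\WAP(G)=\RUC(G)$ holds only for precompact groups, by a theorem
of Megrelishvili, Pestov and Uspenskij \cite{MPU}; see also \cite{BTtest}.
Bouziad and Filali showed that for every other group the quotient
$\RUC(G)/\WAP(G)$ contains an isometric copy of $\ell_\infty$ \cite{BF}.
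Recently Glasner derived precompactness from the weaker assumption that all
members of $\RUC(G)$ are tame \cite{Glasner}.

This leaves the equality $\WAP(G)=\UC(G)$. For SIN groups it reduces to the
previous one, and for locally compact groups it implies compactness
\cite{Granirer}. In general it does not imply precompactness: it holds for the
infinite symmetric group and for the unitary group of $\ell_2$. Both of these
groups are \emph{Roelcke precompact}, which means that for every identity
neighbourhood $V$ there is a finite set $F$ with $G=VFV$. Among Roelcke
precompact Polish groups, Ben Yaacov and Tsankov identified the equality with
model-theoretic stability \cite{BYT}. It is natural to ask whether their
standing hypothesis excludes any example.

\begin{question}\label{q:wap}
Let $G$ be a topological group with $\WAP(G)=\UC(G)$. Is $G$ Roelcke
precompact?
\end{question}

Our main result gives an affirmative answer for all topological groups, in a
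quantitative form.

\begin{theorem}\label{thm:main}
Let $G$ be a Hausdorff topological group which is not Roelcke precompact.
Then there is a linear map $T\colon\ell_\infty\to\UC(G)$ such that
\begin{equation}\label{eq:main}
 \|T\xi\|=\dist\bigl(T\xi,\WAP(G)\bigr)=\|\xi\|\qquad(\xi\in\ell_\infty).
\end{equation}
In particular, $\WAP(G)=\UC(G)$ implies that $G$ is Roelcke precompact.
\end{theorem}

The usual way to obtain a function which is not weakly almost periodic is to
choose sequences $(x_m)$ and $(y_n)$ whose products $x_my_n$ form a uniformly
discrete set. For the Roelcke uniformity such a recursion can break down,
because right multiplication by $y_n$ distorts the neighbourhood on the right
of $x_m$. We start instead from a single Roelcke uniformly discrete sequence
and study the orbits of its finite subsequences. Either they converge for
every length, or there is a first length at which they do not. Each
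alternative produces the required functions.

Theorem~\ref{thm:main} and the solution of the Itzkowitz problem both draw
conclusions about a uniformity from its bounded uniformly continuous
functions. Metric uniformities are determined by these functions, and one may
suspect a similar principle for groups. Since the left uniformity is the right
uniformity of the opposite group, such a principle would contain the theorem
of \cite{PXY2}.

\begin{question}\label{q:rigid}
Suppose that two topological group structures on one set have the same bounded
right uniformly continuous functions. Do they have the same right uniformity?
\end{question}

Bouziad found groups admitting proximally continuous maps which are not
uniformly continuous \cite{Bouziad}. We show that such a map can be a
proximity automorphism of the group, so that the answer to
Question~\ref{q:rigid} is negative.

\begin{theorem}\label{thm:rigid}
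There are a Hausdorff topological group $G$ and a bijection
$\varphi\colon G\to G$ such that $\varphi$ is not right uniformly continuous,
but $f\in\RUC(G)$ if and only if $f\circ\varphi\in\RUC(G)$.
\end{theorem}

We do not know whether $G$ can be a SIN group here.

Section~\ref{sec:app} contains the applications of Theorem~\ref{thm:main}.
Section~\ref{sec:ex} shows that weak almost periodicity cannot be replaced by
tameness in that theorem, and proves Theorem~\ref{thm:rigid}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\subsection{Terminology and known results}

Groups are assumed to be Hausdorff, and $\N_G(e)$ is the filter of identity
neighbourhoods. Functions are real-valued and are measured in the supremum
norm. A bounded function $f$ belongs to $\UC(G)$ if and only if
$f(vgw)\to f(g)$ uniformly in $g$ as $v,w\to e$. For the Roelcke uniformity we
refer to \cite{RD}.

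\begin{definition}
A bounded continuous function $f$ is \emph{weakly almost periodic} if its
translates $y\mapsto f(gy)$, $g\in G$, form a relatively weakly compact set. A
function $f\in\RUC(G)$ is \emph{tame} if there are no reals $s<t$ and sequence
$(g_i)$ with the following property: for all disjoint finite sets $P,Q$ of
indices, some $y\in G$ satisfies $f(g_iy)<s$ for $i\in P$ and $f(g_iy)>t$ for
$i\in Q$.
\end{definition}

The set $\WAP(G)$ is a closed subalgebra of $\UC(G)$, and its members are
tame; see \cite{BJM,GM}. The three results below are needed only in
Section~\ref{sec:app}.

\begin{criterion}[Grothendieck; see \cite{BJM}]\label{crit:groth}
A bounded continuous function $f$ is weakly almost periodic if and only if
$\lim_m\lim_nf(g_mh_n)=\lim_n\lim_mf(g_mh_n)$ whenever both iterated limits
exist.
\end{criterion}

\begin{theorem}[Ben Yaacov--Tsankov \cite{BYT}]\label{thm:byt}
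A Polish group is Roelcke precompact if and only if it is isomorphic to
$\Aut(M)$ for a separable $\aleph_0$-categorical metric structure $M$. For
$G=\Aut(M)$ of this form, $\WAP(G)=\UC(G)$ if and only if the theory of $M$ is
stable. In that case every continuous homomorphism of $G$ onto a Hausdorff
topological group is open.
\end{theorem}

\begin{theorem}[Peng--Xie--Yang \cite{PXY1}]\label{thm:thin}
Let $G$ be functionally balanced and let $A\subseteq G$ be countable. Suppose
that the sets $aO$, $a\in A$, are pairwise disjoint for some $O\in\N_G(e)$.
Then for each $V\in\N_G(e)$ there is $U\in\N_G(e)$ with $Ua\subseteq aV$ for
all $a\in A$.
\end{theorem}

\section{Applications of Theorem \ref{thm:main}}\label{sec:app}

For Polish groups we obtain a complete description.

\begin{theorem}\label{thm:polish}
The following are equivalent for a Polish group $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
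\item $\WAP(G)=\UC(G)$.
\item $G$ is isomorphic to the automorphism group of a separable
$\aleph_0$-categorical metric structure with a stable theory.
\end{enumerate}
If these conditions hold, then every continuous homomorphism of $G$ onto a
Hausdorff topological group is open.
\end{theorem}

\begin{proof}
Under (i), the group is Roelcke precompact by Theorem~\ref{thm:main}. All the
assertions now follow from Theorem~\ref{thm:byt}.
\end{proof}

The \emph{Roelcke compactification} of $G$ is the compactification associated
with $\UC(G)$. The \emph{Fourier--Stieltjes algebra} consists of the matrix
coefficients of continuous unitary representations.

\begin{corollary}
Each of the following conditions makes a topological group $G$ Roelcke
precompact:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the multiplication of $G$ extends to a separately continuous semigroup
operation on the Roelcke compactification;
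\item the real-valued members of the Fourier--Stieltjes algebra are dense in
$\UC(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Continuous functions on a semitopological semigroup compactification restrict
to weakly almost periodic functions, and matrix coefficients are weakly almost
periodic \cite{BJM}. Thus either condition gives $\WAP(G)=\UC(G)$.
\end{proof}

The non-archimedean Polish groups satisfying (ii) were studied in \cite{BIT}
under the assumption of Roelcke precompactness, which is therefore automatic.
The quantitative part of Theorem~\ref{thm:main} gives a dichotomy.

\begin{corollary}
Let $G$ be metrizable. If $G$ is Roelcke precompact, then $\UC(G)/\WAP(G)$ is
separable. Otherwise this quotient contains an isometric copy of
$\ell_\infty$.
\end{corollary}

\begin{proof}
In the first case the Roelcke completion is a compact metrizable space, so
$\UC(G)$ itself is separable. The second case is Theorem~\ref{thm:main}.
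\end{proof}

The next consequence makes no mention of topology. A group of permutations of
a set $\Omega$ is \emph{oligomorphic} if it has finitely many orbits on every
power $\Omega^n$.

\begin{corollary}
Let $G$ be a group of permutations of $\Omega$ which has finitely many orbits
and is not oligomorphic. Then there are $k$, a $G$-invariant relation
$R\subseteq\Omega^k\times\Omega^k$ and tuples $u_m,v_n\in\Omega^k$ such that
$(u_m,v_n)\in R$ for $m<n$ and $(u_m,v_n)\notin R$ for $m>n$.
\end{corollary}

\begin{proof}
Give $G$ the topology of pointwise convergence, and write $G_c$ for the
stabilizer of a finite tuple $c$. Let $r\geq2$ be least such that $G$ has
infinitely many orbits on $\Omega^r$. There are $a\in\Omega^{r-1}$ and
$b\in\Omega$ for which the tuples $(a,gb)$, $g\in G$, lie in infinitely many
orbits. The orbit of $(a,gb)$ depends only on the double coset
$G_{(a,b)}gG_{(a,b)}$. Hence $G$ is not Roelcke precompact.

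Every member of $\UC(G)$ is a uniform limit of linear combinations of
indicator functions of sets of the form $S=G_cSG_c$. By
Theorem~\ref{thm:main}, one such indicator is not weakly almost periodic.
Apply Criterion~\ref{crit:groth}, pass to subsequences, and replace $S$ by its
complement if necessary. We obtain $g_mh_n\in S$ for $m<n$ and
$g_mh_n\notin S$ for $m>n$. The invariant relation
$R=\{(g^{-1}c,hc):gh\in S\}$ and the tuples $u_m=g_m^{-1}c$ and $v_n=h_nc$ are
as required.
\end{proof}

Finally, the theorem of \cite{MPU} follows from Theorems~\ref{thm:main} and
\ref{thm:thin}. If $\WAP(G)=\RUC(G)$, then $G$ is both functionally balanced
and Roelcke precompact. Were it not precompact, there would be $O\in\N_G(e)$
and a countably infinite set $A$ with the sets $aO$, $a\in A$, pairwise
disjoint. Choose $V$ with $V^2\subseteq O$, and then $U$ as in
Theorem~\ref{thm:thin}. The sets $UaV\subseteq aO$ are pairwise disjoint,
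which is impossible in a Roelcke precompact group.

\section{Two examples}\label{sec:ex}

The first example shows that Glasner's theorem has no analogue for $\UC(G)$.

\begin{theorem}
There is a Polish group $G$ which is not Roelcke precompact and for which
every member of $\UC(G)$ is tame.
\end{theorem}

\begin{proof}
Let $M$ be the set of finitely supported sequences $x=(x_1,x_2,\dots)$ of
natural numbers, with the ultrametric $\rho(x,y)=\max\{i:x_i\neq y_i\}$ for
$x\neq y$. Let $G$ be its isometry group with the topology of pointwise
convergence. Every isometry between finite subsets of $M$ extends to an
element of $G$. The function $g\mapsto\rho(0,g0)$ is unbounded and is constant
on the double cosets of the stabilizer of $0$. Thus $G$ is not Roelcke
precompact.

A uniform limit of tame functions is tame. It therefore suffices to consider a
bounded function $f$ which is constant on the double cosets of the pointwise
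stabilizer of a nonempty finite set $A\subseteq M$. By the extension property,
$f(gy)$ depends only on the matrix $(\rho(g^{-1}a,yb))_{a,b\in A}$. Fix
$s\in\mathbb R$ and $g_1,\dots,g_k\in G$. We show that the number of sets
\[
 P(y)=\{i\leq k:f(g_iy)<s\}\qquad(y\in G)
\]
is bounded by a polynomial in $k$ depending only on $A$. This proves that $f$
is tame.

Let $X=\bigcup_{i\leq k}g_i^{-1}A$, and let $R$ be the diameter of $A$. For
$b\in A$, let $x_b$ be a point of $X$ nearest to $yb$, and put
$r_b=\rho(x_b,yb)$. Then
\[
 \rho(x,yb)=\max\{\rho(x,x_b),r_b\}\qquad(x\in X).
\]
The elements $y$ with $r_b\leq R$ for all $b$ therefore give at most
$(k|A|(R+1))^{|A|}$ sets $P(y)$.

Suppose that $r_b>R$ for some $b$, and fix $a\in A$. Since $yA$ and
$g_i^{-1}A$ have diameter $R$, the matrix belonging to $g_iy$ is constant, with
entry $\max\{\rho(g_i^{-1}a,x_b),r_b\}$. Write $\psi(r)$ for the value of $f$
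on the constant matrix with entry $r$. Once $x_b$ is fixed, $P(y)$ is
determined by the set $\{i:\rho(g_i^{-1}a,x_b)\leq r_b\}$ and, when this set
is nonempty, by whether $\psi(r_b)<s$. This gives at most $2k(k+1)|A|$ further
sets.
\end{proof}

The second example is a right-angled Coxeter group. We use the following
standard properties of such groups; see \cite{Davis}. All reduced words for an
element $y$ contain the same letters, and $y$ lies in the subgroup generated
by a set of letters exactly when its own letters belong to that set. If $i$
and $j$ are distinct letters with $|iy|<|y|$ and $|jy|<|y|$, then $i$ and $j$
commute and $|ijy|=|y|-2$.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
For finite partitions $P,Q$ of $\mathbb Z$, write $P\leq Q$ if $P$ refines
$Q$. Let $I$ be the set of pairs $i=(p_i,P_i)$, where $P_i$ is a finite
partition and $p_i$ is a two-element subset of one of its classes. Let $B$ be
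generated by involutions $i\in I$, subject to $ij=ji$ whenever $P_i$ and $P_j$
are comparable. Put
\[
 W_P=\langle i:P_i\leq P\rangle.
\]
These subgroups form a filter base with trivial intersection, and every
element of $B$ centralizes one of them. They therefore define a Hausdorff
group topology on $B$.

Write $y\to iy$ if $|iy|<|y|$ and $y\notin W_{P_i}$. This rewriting
terminates. Suppose that $y\to iy$ and $y\to jy$ with $i\neq j$. Then $i$ and
$j$ commute, so we may assume that $P_i\leq P_j$. Since $i,j\in W_{P_j}$ and
$y\notin W_{P_j}$, neither $iy$ nor $jy$ lies in $W_{P_j}$, and
$W_{P_i}\subseteq W_{P_j}$. Hence $iy\to ijy$ and $jy\to ijy$. By Newman's
lemma, each $y$ rewrites to a unique irreducible element $\nu(y)$. It has the
following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu(i)=i$ for $i\in I$;
\item if $y\in W_P$, then $\nu(y)\in W_P$;
\item if $y\notin W_P$ and $w\in W_P$, then $\nu(wy)=\nu(y)$.
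\end{enumerate}
The first two are immediate. For (c) it suffices to take $w=i$ with
$P_i\leq P$. Then neither $y$ nor $iy$ lies in $W_{P_i}$, so one of them
rewrites to the other.

Let $\sigma_y$ be the transposition of the two elements of $p_i$ if
$\nu(y)=i\in I$, and the identity of $\mathbb Z$ otherwise. Put
$G=\mathbb Z\times B$, with $\mathbb Z$ discrete, and
\[
 \varphi(c,y)=(\sigma_y(c),y).
\]
This map is an involution. Given $P$, choose $i$ with $P_i=P$ and write
$p_i=\{c,c'\}$. The points $(c,e)$ and $(c,i)$ lie in one right coset of
$\{0\}\times W_P$, while their images are $(c,e)$ and $(c',i)$. Thus $\varphi$
is not right uniformly continuous.

It remains to show that $f\circ\varphi\in\RUC(G)$ for every $f\in\RUC(G)$. By
uniform approximation, we may assume that $f$ takes finitely many values and
that, for some $P$, it is constant on every set $\{c\}\times W_Py$. Choose
$Q\leq P$ so that $c\mapsto f(c,e)$ is constant on each class of $Q$. Let
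$w\in W_Q$. If $y\notin W_Q$, then $\sigma_{wy}=\sigma_y$ by (c), and so
$f(\varphi(c,wy))=f(\varphi(c,y))$. If $y\in W_Q$, then $\sigma_y$ and
$\sigma_{wy}$ preserve the classes of $Q$ by (b), and both values equal
$f(c,e)$. Hence $f\circ\varphi$ is constant on the right cosets of
$\{0\}\times W_Q$.
\end{proof}

Transporting the structure of $G$ along $\varphi$ gives the second topological
group needed for Question~\ref{q:rigid}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Three ideas in the proof are borrowed. We read members of $\UC(G)$ as
invariant functions of tuples, as in \cite{BYT}. We stabilize distances by
Ramsey's theorem, as in the construction of spreading models \cite{BS}.
Finally, Case~1 below adapts the familiar model-theoretic argument about a
formula which splits an indiscernible sequence.

Choose $V\in\N_G(e)$ such that $G\neq VFV$ for every finite $F$, and a
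sequence $(a_i)_{i\in\omega}$ with $a_i\notin Va_jV$ for $j<i$. Let $d\leq1$
be a continuous right-invariant pseudometric on $G$ such that
$\{g:d(g,e)<1\}\subseteq V$; see \cite[Section~3.3]{AT}. For $b,c\in G^n$ put
\[
 d_n(b,c)=\inf_{x\in G}\max_{1\leq i\leq n}d(b_ix,c_i).
\]
By right invariance, $d_n$ is a pseudometric. It is unchanged when either
tuple is translated on the right, and when the coordinates of both tuples are
permuted in the same way. Moreover, $d_1=0$. If $d_2((a_j,e),(a_i,e))<1$, then
$a_i\in Va_jV$. Consequently
\begin{equation}\label{eq:discrete}
 d_2((a_i,e),(a_j,e))=1\qquad(i\neq j).
\end{equation}

The following lemma describes the configuration that we have to find.

\begin{lemma}\label{lem:config}
Let $n\geq2$, $c\in G^{n-1}$ and $\eta>0$. Let $Z_j^+$ and $Z_j^-$,
$j\in\omega$, be nonempty subsets of $G^n$, any two of which are at
$d_n$-distance at least $\eta$. Suppose that for each $j$ there is a sequence
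$(g_m)_{m\geq1}$ in $G$ with the following property: whenever $1\leq l<r$,
some $h\in G$ satisfies
\begin{align*}
 d_n\bigl((g_m,ch),Z_j^+\bigr)&\leq\eta/4\qquad(1\leq m\leq l),\\
 d_n\bigl((g_m,ch),Z_j^-\bigr)&\leq\eta/4\qquad(l<m\leq r).
\end{align*}
Then there is a linear map $T\colon\ell_\infty\to\UC(G)$ satisfying
\eqref{eq:main}.
\end{lemma}

\begin{proof}
For $z\in G^n$ put
\[
 \beta_j^\pm(z)=\min\bigl\{1,\max\{0,\,2-4d_n(z,Z_j^\pm)/\eta\}\bigr\}.
\]
Each of these functions is $4/\eta$-Lipschitz, and at any point at most one of
them is nonzero. Hence $\Phi_\xi=\sum_j\xi_j(\beta_j^+-\beta_j^-)$ is Lipschitz
and is bounded by $\|\xi\|$. Define $T\xi(g)=\Phi_\xi(g,c)$. Taking $x=w^{-1}$
in the definition of $d_n$, we get
\[
 d_n\bigl((vgw,c),(g,c)\bigr)\leq
 \max\bigl\{d(v,e),\max_id(c_iw^{-1},c_i)\bigr\}.
\]
The right-hand side does not depend on $g$ and tends to $0$ as $v,w\to e$.
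Thus $T\xi\in\UC(G)$ and $\|T\xi\|\leq\|\xi\|$.

Fix $F\in\WAP(G)$, $j\in\omega$ and $\varepsilon>0$, and let $(g_m)$ be the
sequence associated with $j$. The functions $F_m(y)=F(g_my)$ have a weakly
convergent subsequence. By Mazur's theorem there are $l<r$, a convex
combination $u$ of the $F_m$ with $m\leq l$, and a convex combination $u'$ of
the $F_m$ with $l<m\leq r$, such that $\|u-u'\|<\varepsilon$. Choose $h$ for
these $l$ and $r$. Then
\[
 T\xi(g_mh^{-1})=\Phi_\xi(g_m,ch)=
 \begin{cases}\xi_j,&m\leq l,\\-\xi_j,&l<m\leq r.\end{cases}
\]
It follows that $u(h^{-1})$ and $u'(h^{-1})$ are within $\|T\xi-F\|$ of
$\xi_j$ and $-\xi_j$, respectively. Hence
$2|\xi_j|\leq2\|T\xi-F\|+\varepsilon$. As $j$ and $\varepsilon$ are arbitrary,
$\|\xi\|\leq\|T\xi-F\|$, and \eqref{eq:main} follows.
\end{proof}

For $s\in\omega^n$ write $a_s=(a_{s_1},\dots,a_{s_n})$. We call $s$
\emph{increasing} if $s_1<\dots<s_n$. The \emph{pattern} of a pair
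$(s,t)\in\omega^n\times\omega^n$ records all the equalities and inequalities
among its $2n$ entries. For each $n$ there are finitely many patterns. By
Ramsey's theorem and a diagonal argument, we may pass to a subsequence of
$(a_i)$ with the following property: for every $n$ and every pattern,
$d_n(a_s,a_t)$ converges as the least entry of a pair $(s,t)$ with that
pattern tends to infinity. Equation \eqref{eq:discrete} is preserved.

Let $D(s,t)$ be the limit belonging to the pattern of $(s,t)$. Adding a large
constant to all entries shows that $D$ is a pseudometric on each $\omega^n$,
and that it is unchanged when the coordinates of $s$ and $t$ are permuted in
the same way. Furthermore, for every $n$,
\begin{equation}\label{eq:limit}
 \sup\bigl\{|d_n(a_s,a_t)-D(s,t)|:s,t\in[N,\infty)^n\bigr\}\longrightarrow0
 \qquad(N\to\infty).
\end{equation}

\begin{lemma}\label{lem:sensitive}
Suppose that $D(s,t)>0$ for some increasing $s,t\in\omega^n$. Then there are
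$k\in\{1,\dots,n\}$ and $\delta>0$ with the following property. If
$s,t\in\omega^n$, the entries of $t$ are distinct, and the $k$-th smallest
entry of $t$ does not occur in $s$, then $D(s,t)\geq\delta/2$.
\end{lemma}

\begin{proof}
Pairs of distinct increasing $n$-tuples which differ only in the $k$-th entry
all have the same pattern, up to the order of the pair. They are therefore at
a common distance $\delta_k$. Any two increasing tuples can be joined through
increasing tuples by changing one entry at a time: move both to a tuple with
larger entries, beginning with the last coordinate. Hence $\delta=\delta_k>0$
for some $k$.

Let $s$ and $t$ be as in the statement. Doubling all entries does not change
the pattern, so we may assume that they are even. Obtain $t'$ from $t$ by
adding $1$ to its $k$-th smallest entry. That entry does not occur in $s$, so
$(s,t')$ has the same pattern as $(s,t)$. Sorting the coordinates of $t$ shows
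that $D(t,t')=\delta$. Thus $\delta\leq D(s,t)+D(s,t')=2D(s,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the hypotheses of Lemma~\ref{lem:config} in each of two cases.

\smallskip
\emph{Case 1: $D(s,t)=0$ for all increasing $s,t$ of the same length.}
By \eqref{eq:limit}, there are $N_1<N_2<\cdots$ such that
\begin{equation}\label{eq:cauchy}
 d_r(a_s,a_t)<2^{-r-3}
 \qquad(s,t\in[N_r,\infty)^r\text{ increasing}).
\end{equation}
For each $r\geq1$ fix an increasing tuple $t^r\in[N_r,\infty)^r$. The first $r$
entries of $t^{r+1}$ also form such a tuple. By \eqref{eq:cauchy}, we can
successively choose right translates $b^r\in G^r$ of $a_{t^r}$ so that
\[
 d(b^{r+1}_m,b^r_m)<2^{-r-3}\qquad(m\leq r).
\]
Put $g_m=b^m_m$. Summing these estimates gives $d(g_m,b^r_m)<1/8$ for all
$r\geq m$. Together with \eqref{eq:cauchy}, this yields
\begin{equation}\label{eq:copy}
 d_r\bigl((g_1,\dots,g_r),a_s\bigr)<1/4
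 \qquad(s\in[N_r,\infty)^r\text{ increasing}).
\end{equation}

Choose pairwise disjoint infinite sets $I_j^+,I_j^-\subseteq\omega$, and put
\[
 n=2,\qquad c=e,\qquad\eta=1,\qquad Z_j^\pm=\{(a_i,e):i\in I_j^\pm\}.
\]
These sets are $1$-separated by \eqref{eq:discrete}. Given $j$ and $l<r$, take
an increasing $s\in[N_r,\infty)^r$ with $s_m\in I_j^+$ for $m\leq l$ and
$s_m\in I_j^-$ for $m>l$. By \eqref{eq:copy}, there is $x\in G$ with
$d(g_mx,a_{s_m})<1/4$ for all $m\leq r$. For $h=x^{-1}$ we obtain
$d_2((g_m,h),(a_{s_m},e))<1/4$, as Lemma~\ref{lem:config} requires.

\smallskip
\emph{Case 2: $D(s,t)>0$ for some increasing $s,t$ of the same length.}
Let $n$ be the least such length. Then $n\geq2$, because $d_1=0$. Take $k$ and
$\delta$ from Lemma~\ref{lem:sensitive}, and put $\eta=\delta/4$. Choose $N$ so
that the supremum in \eqref{eq:limit} is less than $\delta/16$ for both lengths
$n$ and $n-1$. Put $c=(a_N,\dots,a_{N+n-2})$. By the minimality of $n$,
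\begin{equation}\label{eq:orbit}
 d_{n-1}(c,a_t)<\eta/4\qquad(t\in[N,\infty)^{n-1}\text{ increasing}).
\end{equation}

Let $k'=\min\{k,n-1\}$. Fix an increasing tuple $L$ of length $k'-1$, possibly
empty. For each $j\in\omega$ choose integers $x^j_m$ and increasing tuples
$Y^j_m$ of length $n-k'$ so that, entry by entry,
\[
 L<x^j_1<Y^j_1<x^j_2<Y^j_2<\cdots.
\]
We take all entries to be at least $N$, and we use disjoint sets of integers,
apart from $L$, for different values of $j$. Put
$z^j(m,l)=(x^j_m,L,Y^j_l)\in\omega^n$ and
\[
 Z_j^+=\{a_{z^j(m,l)}:m\leq l\},\qquad Z_j^-=\{a_{z^j(m,l)}:m>l\}.
\]
The $k$-th smallest entry of $z^j(m,l)$ is given by the following table. Note
that $Y^j_l$ has a single entry when $k=n$.
\[
 \begin{array}{c|cc}
  &m\leq l&m>l\\\hline
  k<n&x^j_m&\min Y^j_l\\
  k=n&\min Y^j_l&x^j_m
 \end{array}
\]
This entry never lies in $L$. Hence Lemma~\ref{lem:sensitive} shows that tuples
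with different superscripts $j$ are at $D$-distance at least $\delta/2$.

Now consider $z^j(m,l)$ and $z^j(m',l')$ with $m\leq l$ and $m'>l'$. In one of
these tuples the $k$-th smallest entry is the $x$-entry, and in the other it
lies in the $Y$-block. If $m\neq m'$, the $x$-entry of either tuple is absent
from the other. If $m=m'$, then $l\neq l'$, and the $Y$-block of either tuple
is absent from the other. In both situations Lemma~\ref{lem:sensitive} gives
$D$-distance at least $\delta/2$. By the choice of $N$, any two of the sets
$Z_j^\pm$ are at $d_n$-distance at least $\delta/2-\delta/16>\eta$.

Finally, fix $j$ and put $g_m=a_{x^j_m}$. Given $l$, apply \eqref{eq:orbit} to
the increasing tuple $t=(L,Y^j_l)$. It provides $h\in G$ with
$d(c_ih,a_{t_i})<\eta/4$ for every $i\leq n-1$. Therefore
\[
 d_n\bigl((g_m,ch),a_{z^j(m,l)}\bigr)<\eta/4\qquad(m\geq1).
\]
The tuple $a_{z^j(m,l)}$ belongs to $Z_j^+$ for $m\leq l$ and to $Z_j^-$ for
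$m>l$. Lemma~\ref{lem:config} applies again, and the proof is complete.
\end{proof}

\end{document}
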